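\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\Plc}{P^{\mathrm{lc}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Trop}{Trop}

\begin{document}

\title[Small resolutions for matroid Schubert varieties]{Small resolutions and log canonical models of matroid Schubert varieties}
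\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every complex hyperplane arrangement, we factor the resolution of the matroid Schubert variety by the augmented wonderful variety through a toroidal local complete intersection, of which the augmented wonderful variety is a small resolution. This answers a question of Zahariuc. For the braid arrangement the middle term is his moduli space $\overline P_n$, which we identify with the log canonical model of the Schubert variety. We prove that this log canonical model exists and has a small resolution for every arrangement. We also compute the fibers, decide when a resolution that is small in the sense of intersection homology exists, and show that for graphs the middle term is a degeneration of the toric variety of the graph associahedron.
\end{abstract}

\section{Introduction}\label{s:intro}

\subsection{Statement of the results}
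All varieties are complex. Let $V$ be a vector space of dimension $r\ge1$, and let $\ell_e$, $e\in E$, be pairwise nonproportional nonzero linear forms which span $V^*$. Let $V^\circ$ be the complement of their kernels. For a flat $F\subseteq E$ of the associated matroid, put
\[
V_F=\bigcap_{e\in F}\ker\ell_e,\qquad V^F=V/V_F,\qquad \overline{V^F}=\PP(V^F\oplus\CC).
\]
Two compactifications of $V$ underlie much of the Hodge theory of matroids \cite{AB,HW,BHMPW}. The \emph{matroid Schubert variety} $Y$ is the closure of $V$ in $(\PP^1)^E$. The \emph{augmented wonderful variety} $W$ is the closure of $V$ in $\prod_{F\ne\emptyset}\overline{V^F}$, and it resolves the singularities of $Y$.

For the braid arrangement in $\CC^n/\CC$, Zahariuc \cite{Za22} found that this resolution factors as
\[
W_n\longrightarrow\overline P_n\longrightarrow\overline{\mathfrak t}_n ,
\]
where $\overline P_n$ is the moduli space of stable $n$-marked $\mathbb G_a$-rational trees of \cite{Za21}, and the first map is a small resolution. (This means a proper birational morphism from a smooth variety which contracts no divisor.) He also constructed a small resolution $W'_n$ of the Ma'u--Woodward space $\overline Q_n$ of stable scaled lines \cite{MW}. He asked whether other matroids admit similar factorizations \cite[\S2.3]{Za22}. His maps classify families of curves, and a general arrangement comes with no such family. We show that the answer is nevertheless yes for every arrangement.

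Fix a building set $\cG$ of flats with $E\in\cG$ (\S\ref{ss:review}). Let $X$ be the De Concini--Procesi wonderful model, that is, the closure of $\PP V^\circ$ in $\prod_{G\in\cG}\PP(V^G)$.

\begin{definition}\label{d:main}
Let $P$ be the closure of $V$ in $\prod_{G\in\cG}\overline{V^G}$. Let $Q$ and $W'$ be the closures of $V^\circ$ in $X\times Y$ and $X\times W$ respectively.
\end{definition}

Since $\cG$ contains all singletons, the projections give morphisms
\[
W\xrightarrow{\ \gamma\ }P\longrightarrow Y\qquad\text{and}\qquad W'\xrightarrow{\ \eta\ }Q .
\]

\begin{theorem}\label{t:small}
For every arrangement and every $\cG$, the morphisms $\gamma$ and $\eta$ are small resolutions. The varieties $P$ and $Q$ are normal toroidal local complete intersections, with terminal singularities, and are smooth in codimension $2$. For the braid arrangement and its minimal building set, $\gamma$ and $\eta$ are the maps $W_n\to\overline P_n$ and $W'_n\to\overline Q_n$ of \cite{Za22}.
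\end{theorem}

There is also a middle term which depends on no choices. We write $\partial$ for the reduced boundary of a compactification. The \emph{log canonical model} of $V$ over $Y$, if it exists, is the normal variety $\Plc$, projective over $Y$ and isomorphic to it over $V$, such that $\partial\Plc$ is a divisor, $(\Plc,\partial\Plc)$ is log canonical, and $K+\partial$ is ample over $Y$.

\begin{theorem}\label{t:lc}
The following hold for every arrangement.
\begin{enumerate}
\item The log canonical model $\Plc$ exists. It is toroidal, and it has a projective small resolution whose boundary is a simple normal crossing divisor.
\item The map $P\to Y$ factors through $\Plc$, and $P\to\Plc$ is an isomorphism if and only if $K_X+\partial X$ is ample. This is the case for the minimal building set of every irreducible finite Coxeter arrangement. In particular, $\overline P_n$ is the log canonical model over $\overline{\mathfrak t}_n$.
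\item If the matroid is connected, then the log canonical model of $\PP V^\circ$, which is Kapranov's visible contour, also has a projective small resolution with simple normal crossing boundary.
\end{enumerate}
\end{theorem}

A resolution is \emph{IH-small} \cite[\S6.2]{GM} if, for every $i>0$, the locus over which the fibers have dimension at least $i$ has codimension greater than $2i$. It is shown in \cite{Za22} that $W_n\to\overline P_n$ and $W_n'\to\overline Q_n$ are not IH-small for $n\ge7$. We decide when any IH-small resolution exists. For a nested set $T$, let $h(T)$ be the largest number of elements in a chain of $T$.

\begin{theorem}\label{t:ih}
The variety $P$ has an IH-small resolution if and only if $|T|<2h(T)$ for every nested set $T$, and in that case $\gamma$ is one. The same holds for $Q$ and $\eta$. In particular, $\overline P_n$ and $\overline Q_n$ have IH-small resolutions if and only if $n\le5$.
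\end{theorem}

Finally, $\overline P_n$ is a degeneration of the Losev--Manin space \cite[Theorem 1.4]{Za21}. This property extends to all graphs, but not to all arrangements. The graphic arrangement of a connected simple graph $\Gamma$ has a building set formed by the edge sets of the connected induced subgraphs with at least two vertices.

\begin{theorem}\label{t:deg}
For this building set, $P$ is a flat projective degeneration of the smooth toric variety of the graph associahedron of $\Gamma$. On the other hand, for the reflection arrangement $B_3$ and its minimal building set, $P$ is a threefold with six nodes which has no projective smoothing.
\end{theorem}

\subsection{Order cones and outline of proof}
Near each point of $X$, the forms $\ell_e$ are units times monomials in the equations of the boundary divisors. Hence $Q$ and $W'$ are locally pulled back from toric varieties. The relevant cone is the order cone of a rooted tree, and $\eta$ corresponds to Stanley's triangulation of this cone by linear extensions \cite{St86}. The resolution is small because this triangulation has no new rays.

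To pass from $Q$ to $P$, we use the translation action of $V$. The two varieties share an open subset, and its translates cover $P$. The same device reduces Theorem \ref{t:lc} to a statement about tropical compactifications of $V^\circ$.

Several ingredients are due to others. Ma'u and Woodward proved that $\overline Q_n$ has toric singularities \cite[Corollary 10.6]{MW}. Translations are used in \cite{IKLPR} to reduce statements about $\overline{\mathfrak t}_n$ to the reciprocal plane. Closures of a linear space in products of projective spaces, of which $P$ is an instance, are studied in general by B.~Li \cite{Li18}. The description of the log canonical model of $\PP V^\circ$ is due to Hacking, Keel and Tevelev \cite{HKT}, following Kapranov \cite{Ka}. Lemma \ref{l:pull} adapts Stanley's argument for compressed polytopes \cite{St80}.

\subsection*{Structure of the paper}
\begin{enumerate}
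\item[\S\ref{s:disc}] reviews wonderful models and gives examples.
\item[\S\ref{s:comb}] treats nested sets and the toric varieties attached to rooted trees.
\item[\S\ref{s:local}] describes $\gamma$ and $\eta$ locally. The key result is Proposition \ref{p:local}.
\item[\S\ref{s:small}] proves Theorems \ref{t:small} and \ref{t:ih}.
\item[\S\ref{s:lc}] proves Theorem \ref{t:lc}.
\item[\S\ref{s:deg}] proves Theorem \ref{t:deg}.
\end{enumerate}

\section{Discussion of the spaces and resolutions}\label{s:disc}

\subsection{Review of wonderful models}\label{ss:review}
A set $\cG$ of nonempty flats is a \emph{building set} if, for every flat $F$, the maximal members $G_1,\dots,G_k$ of $\cG$ contained in $F$ satisfy
\[
F=G_1\sqcup\dots\sqcup G_k\qquad\text{and}\qquad \rk F=\rk G_1+\dots+\rk G_k .
\]
The $G_i$ are the \emph{factors} of $F$. We always require $E\in\cG$. The minimal such building set consists of $E$ and the nonempty connected flats.

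A subset $\cN\subseteq\cG$ is \emph{nested} if $E\in\cN$ and any pairwise incomparable members of $\cN$ are the factors of a flat. Incomparable members of $\cN$ are then disjoint. So $\cN$, ordered by inclusion, is a rooted tree with root $E$.

We use the following results of De Concini and Procesi \cite{DP}.
\begin{itemize}
\item The variety $X$ is smooth, and $\partial X=X\setminus\PP V^\circ$ is a simple normal crossing divisor with components $D_G$, $G\in\cG\setminus\{E\}$.
\item For $E\in\cN\subseteq\cG$, there is a point lying on exactly the divisors $D_G$ with $G\in\cN\setminus\{E\}$ if and only if $\cN$ is nested.
\item As a section of the pullback of $\cO_{\PP V}(1)$, the form $\ell_e$ has divisor
\begin{equation}\label{e:div}
\operatorname{div}(\ell_e)=\sum_{e\in G\in\cG\setminus\{E\}}D_G .
\end{equation}
\end{itemize}

For the braid arrangement, the minimal building set is indexed by the subsets of $[n]$ with at least two elements, and $X=\overline M_{0,n+1}$ \cite{Ka}.

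\subsection{Examples}

\begin{example}\label{x:rank3}
Let $r=3$ and let $\cG$ be minimal. The nested sets which are not chains are the sets $\{E,\{e\},\{f\}\}$, where the lines $e,f\subset\PP V$ meet in a point lying on no other line. By Proposition \ref{p:local}, the threefold $P$ has one node for each such double point and is smooth elsewhere. The braid arrangement with $n=4$ has three double points, which give the three known nodes of $\overline P_4$.
\end{example}

\begin{example}
For the coordinate arrangement, $Y=(\PP^1)^r$ is its own log canonical model, and $W\to Y$ contracts divisors when $r\ge2$. Thus the small resolution in Theorem \ref{t:lc}(1) cannot always be taken to be $W$.
\end{example}

\subsection{Further remarks and questions}

\begin{remark}
Our results concern matroids realizable over $\CC$. Outside the braid case, we do not interpret $P$ or $Q$ as a moduli space. The space $Q$ differs from the cactus flower space of \cite{IKLPR}, a contraction of $\overline Q_n$ whose extension to other arrangements is announced there.
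\end{remark}

\begin{remark}
A study of the fibers of $W_n\to\overline P_n$ is announced in \cite[\S2.3]{Za22}. Lemma \ref{l:res} and Proposition \ref{p:local} describe the fibers for every arrangement.
\end{remark}

\begin{question}
For which arrangements and building sets is $P$ smoothable?
\end{question}

\section{Combinatorial language}\label{s:comb}

\subsection{Nested sets}
Let $\cN$ be nested and let $G\in\cG$. The members of $\cN$ containing $G$ form a nonempty chain. Let $G^+$ be the smallest one, and write $e^+$ for $\{e\}^+$.

\begin{lemma}\label{l:plus}
For every $G\in\cG$ there is $e\in G$ with $e^+=G^+$.
\end{lemma}

\begin{proof}
Otherwise $G$ lies in the union of the children $G_1,\dots,G_k$ of $G^+$ in $\cN$. This union is a flat with factors $G_1,\dots,G_k$. Since $G\in\cG$, it follows that $G\subseteq G_i$ for some $i$, contrary to the choice of $G^+$.
\end{proof}

\subsection{The toric variety of a tree}
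Let $T$ be a finite rooted tree, viewed as a poset whose greatest element is the root. Write $p(G)$ for the parent of a non-root vertex $G$. On the torus with coordinates $y_G$, $G\in T$, put
\[
s_G=1/y_G\quad(G\in T),\qquad t_G=y_G/y_{p(G)}\quad(G\text{ not the root}).
\]
Let $R_T$ be the algebra generated by these monomials, and let $A_T=\Spec R_T$. Its \emph{origin} is the point where they all vanish. We allow $T=\emptyset$, in which case $A_T$ is a point. In the coordinates $w_G=\ord s_G$ on cocharacters, the corresponding cone is the order cone
\[
\sigma_T=\{w\in\RR^T:\ w_G\ge0,\ \ w_G\le w_{p(G)}\}.
\]

\begin{lemma}\label{l:AT}
The variety $A_T$ is the normal toric variety of $\sigma_T$. It is the complete intersection defined by the equations $s_{p(G)}=s_Gt_G$.
\end{lemma}

\begin{proof}
The exponent vectors of the $s_G$ and $t_G$ generate the dual cone of $\sigma_T$. Each has at most one entry $1$, at most one entry $-1$, and no other nonzero entries. They therefore form a totally unimodular matrix, so they generate the semigroup of all lattice points of the dual cone. This proves the first claim.

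Let $R'_T$ be the algebra presented by the stated equations. If $G$ is a non-root leaf, then
\[
R'_T=R'_{T\setminus\{G\}}[s_G,t_G]/(s_Gt_G-s_{p(G)}).
\]
For a domain $R$ and $0\neq a\in R$, the algebra $R[s,t]/(st-a)$ embeds in $R[s^{\pm1}]$ and contains $R[s]$. By induction, $R'_T$ is a domain of dimension $|T|$, so the surjection $R'_T\to R_T$ is an isomorphism. For $T\ne\emptyset$ there are $|T|-1$ equations in $2|T|-1$ variables.
\end{proof}

Let $\widetilde A_T\to A_T$ be the blowup of the product of the fractional ideals $(y_G:G\in\cA)$, where $\cA$ runs over the nonempty antichains of $T$. A \emph{level structure} on $T$ with $j$ levels is a strictly increasing surjection $T\to\{1,\dots,j\}$.

\begin{lemma}\label{l:res}
The map $\widetilde A_T\to A_T$ is a small resolution. It is an isomorphism over the orbits of codimension at most $2$, and it is an isomorphism if and only if $T$ is a chain.

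The fiber over the origin is a union of products of permutohedral varieties, one of dimension $|T|-j$ for each level structure with $j$ levels. In particular, it has dimension $|T|-h(T)$.
\end{lemma}

\begin{proof}
Each linear extension $G_1<\dots<G_m$ of $T$ gives a unimodular cone
\[
0\le w_{G_1}\le\dots\le w_{G_m},
\]
and these cones triangulate $\sigma_T$. Let $A'$ be the resulting smooth toric variety. Its charts are affine spaces with coordinates $s_{G_1}$ and $y_{G_i}/y_{G_{i+1}}$. On each chart all our ideals are principal, so $A'$ maps to $\widetilde A_T$.

Conversely, on $\widetilde A_T$ every ideal $(y_G,y_{G'})$ is invertible. Fix a point of $\widetilde A_T$. The relation ``$y_G/y_{G'}$ is regular at this point'' is then a total preorder containing the order of $T$. Refine it to a linear extension of $T$. The coordinates of the corresponding chart of $A'$ are regular at the point. Hence $\widetilde A_T\cong A'$.

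The rays of the triangulation are spanned by the indicator vectors of the nonempty upward closed subsets $I\subseteq T$. Each is already a ray of $\sigma_T$: it is the face on which $w_G=0$ for $G\notin I$ and $w_G=w_{p(G)}$ for all non-root $G\in I$. So the resolution is small, and no face of dimension at most $2$ is subdivided. There is no subdivision at all precisely when $T$ has a single linear extension.

The fiber over the origin is the union of the orbits whose cones meet the interior of $\sigma_T$. These cones correspond to level structures, and a structure with $j$ levels gives a cone of dimension $j$. Each level is an antichain, so the larger cones are obtained by weakly ordering each level arbitrarily. The orbit closure is therefore a product of permutohedral varieties. The least possible $j$ is $h(T)$.
\end{proof}

\section{Local structure}\label{s:local}

\subsection{Charts on $Q$}
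Let $q\in Q$, let $x\in X$ be its image, and let
\[
\cN=\{E\}\cup\{G:x\in D_G\}.
\]
Choose an open neighbourhood $U$ of $x$ which meets no other boundary divisors and on which $\cO(-1)$ is trivial. We may assume that each $D_G\cap U$, $G\in\cN\setminus\{E\}$, has an equation $t_G$, and that the map $t:U\to\Aff^{\cN\setminus\{E\}}$ is smooth.

The trivialization identifies the part of $V^\circ$ over $U$ with $(U\cap\PP V^\circ)\times\Gm$. Call the last coordinate $y_E$, and define $y_G=t_Gy_{p(G)}$ for the other $G\in\cN$. By \eqref{e:div},
\begin{equation}\label{e:mono}
\ell_e=u_e\,y_{e^+}\qquad\text{with }u_e\in\cO(U)^\times .
\end{equation}
By Lemma \ref{l:plus}, every member of $\cN$ has the form $e^+$. Multiplication by $u_e$ is an automorphism of $U\times\PP^1$. So the part of $Q$ over $U$ is the closure of the graph of $(y_G)_{G\in\cN}$ in $U\times(\PP^1)^\cN$. Closure commutes with flat base change, hence
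\begin{equation}\label{e:pullback}
Q|_U=U\times_{\Aff^{\cN\setminus\{E\}}}Q_\cN ,
\end{equation}
where $Q_\cN$ is the closure of the torus $\Spec\CC[y_G^{\pm1}]$ in $\Aff^{\cN\setminus\{E\}}\times(\PP^1)^\cN$. Under this identification, the complement of $V^\circ$ is the preimage of the toric boundary.

The \emph{type} of $q$ is
\[
T(q)=\{G\in\cN:\ y_G(q)=\infty\}.
\]
It does not depend on the choices, which change the $y_G$ by units. It is upward closed, since $s_{p(G)}=s_Gt_G$. So it is either empty or nested.

Let $Y^\times\subset Y$ be the open subset where no coordinate is $0$. For any variety over $Y$, the superscript $\times$ denotes the preimage of $Y^\times$.

\begin{proposition}\label{p:local}
Let $q\in Q$ have type $T$. Then $q$ has an open neighbourhood $N$ with a smooth morphism $N\to A_T$, sending $q$ to the origin, such that
\[
\eta^{-1}(N)=N\times_{A_T}\widetilde A_T .
\]
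The points of type $T$ form a locally closed subset of codimension $|T|$. Every nested set is the type of some point of $Q^\times$. Moreover, $V^\circ\to P$ extends to a morphism $Q\to P$.
\end{proposition}

\begin{proof}
Consider the affine chart of $Q_\cN$ on which $s_G$ is regular for $G\in T$ and $y_G$ is regular for $G\notin T$. Its ring is generated by these functions and all the $t_G$. For a non-root $G\notin T$, we have
\[
t_G=y_Gs_{p(G)}\ \text{ if }p(G)\in T,\qquad y_G=t_Gy_{p(G)}\ \text{ if }p(G)\notin T .
\]
Hence the ring is generated over $R_T$ by the $y_G$ with $G$ maximal in $\cN\setminus T$ and the $t_G$ with $G$ non-maximal in $\cN\setminus T$. These generators are algebraically independent over $R_T$, by counting dimensions. So the chart is $A_T\times\Aff^{\cN\setminus T}$.

Let $N$ be the preimage of this chart under \eqref{e:pullback}. Then $N\to A_T$ is smooth, and $q$ maps to the origin. A point of $N$ has type $T$ exactly when it maps to the origin, which gives the codimension. Given any nested set $\cN$, choose $x\in X$ with this nested set, and take the point over $x$ at which all $s_G$ vanish. It has type $\cN$ and lies in $Q^\times$.

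By definition, $W'$ is the blowup of $Q$ along the product of the fractional ideals
\[
J_F=(1,\ \ell_e:e\in F),
\]
where $F$ runs over the nonempty flats. On $N$, equation \eqref{e:mono} gives $J_F=(1,y_{e^+}:e\in F)$. Now $y_G\in(1)$ for $G\notin T$, while $1\in(y_G)$ for $G\in T$, and $y_G\in(y_{G'})$ for $G\subseteq G'$. So $J_F$ is either trivial or equal to $(y_G:G\in\cA)$, where $\cA$ is the set of maximal elements of $\{e^+:e\in F\}\cap T$.

Every nonempty antichain $\cA\subseteq T$ occurs in this way: take the flat $F=\bigcup_{G\in\cA}G$ and use Lemma \ref{l:plus}. Blowing up commutes with flat base change, so $\eta^{-1}(N)=N\times_{A_T}\widetilde A_T$.

Finally, for $G\in\cG$, Lemma \ref{l:plus} gives $J_G=(1,y_{G^+})$, which is invertible on $N$. Thus $Q$ maps to each $\overline{V^G}$, and hence to $P$.
\end{proof}

\subsection{Translations}
The group $V$ acts on each $\overline{V^F}$ by translations. It therefore acts on $W$, $P$ and $Y$, compatibly with the maps between them.

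\begin{lemma}\label{l:translate}
The translates of $Y^\times$ cover $Y$. The maps $Q^\times\to P^\times$ and $(W')^\times\to W^\times$ are isomorphisms.
\end{lemma}

\begin{proof}
Given $y\in Y$, a general translation makes all the finite coordinates of $y$ nonzero, and leaves the others infinite. This proves the first claim.

If a point of $P$ maps to $0\in V^G\subset\overline{V^G}$, then its coordinates $\ell_e$, $e\in G$, vanish. So on $P^\times$ the linear projections $\overline{V^G}\dashrightarrow\PP(V^G)$ are all defined, and they give a morphism $P^\times\to X$. The resulting map $P^\times\to X\times Y^\times$ lands in $Q^\times$. It is inverse to $Q^\times\to P^\times$, since both are the identity on $V^\circ$. Likewise, the graph of $W^\times\to P^\times\to X$ is $(W')^\times$.
\end{proof}

Consequently, $\gamma:W\to P$ is covered by copies of the restriction of $\eta$ over $Q^\times$. In these copies, $P\setminus V$ corresponds to $Q^\times\setminus V^\circ$.

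\section{The small resolutions}\label{s:small}

\subsection{The general case}
By Proposition \ref{p:local} and Lemma \ref{l:translate}, both $\gamma$ and $\eta$ are locally obtained from $\widetilde A_T\to A_T$ by smooth base change. Lemmas \ref{l:AT} and \ref{l:res} show that they are small resolutions. They also show that $P$ and $Q$ are normal local complete intersections, smooth in codimension $2$. Both are toroidal by \eqref{e:pullback}.

In particular $P$ and $Q$ are Gorenstein, so the small resolutions are crepant. A divisor exceptional over $P$ is also exceptional over the smooth variety $W$, with the same discrepancy, and this discrepancy is positive. So $P$ has terminal singularities, and the same argument applies to $Q$.

\subsection{The braid arrangement}
It remains to identify the spaces. A wonderful model is the closure of the open stratum in the product of the blowups along its centers \cite{Li09}. The blowups of $\PP(V\oplus\CC)$ along $\PP(V_F\oplus0)$ and $\PP(V_G\oplus\CC)$ are the graphs of the projections to $\overline{V^F}$ and $\PP(V^G)$. Hence $W=W_n$ and $W'=W'_n$.

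The variety $\overline Q_n$ is the closure of $V^\circ$ in a product of projective lines, under the differences $z_i-z_j$ and the cross-ratios of $z_1,\dots,z_n,\infty$ \cite[\S10]{MW}. The differences give the map to $Y$, and the cross-ratios embed $X=\overline M_{0,n+1}$. So $Q=\overline Q_n$.

For $\overline P_n$ we use three facts recorded in \cite[\S2.1]{Za22}:
\begin{itemize}
\item it is a normal $V$-equivariant compactification of $V$;
\item it maps to $Y$, and $\overline P_n^\times$ is the locus where the markings are distinct;
\item there is a morphism $\tau:\overline Q_n\to\overline P_n$ which contracts the components with zero scaling and inverts the scaling on the remaining ones.
\end{itemize}
A curve has a component with zero scaling exactly when two of its markings are identified by $\tau$. So $\tau$ is bijective over $\overline P_n^\times$, and it is an isomorphism there by Zariski's main theorem.

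By Lemma \ref{l:translate}, the birational map $\overline P_n\dashrightarrow P$ which is the identity on $V$ is therefore an isomorphism over $Y^\times$. It is equivariant, so it is an isomorphism over every translate of $Y^\times$, hence everywhere. All the maps in question restrict to the identity on $V^\circ$, so they agree with those of \cite{Za22}. This completes the proof of Theorem \ref{t:small}.

\subsection{IH-small resolutions}

\begin{proof}[Proof of Theorem \ref{t:ih}]
By Proposition \ref{p:local} and Lemma \ref{l:res}, the fibers of $\eta$ have dimension $|T|-h(T)$ over the stratum of type $T$, which has codimension $|T|$. Every nested set occurs in $Q^\times$. By Lemma \ref{l:translate}, each of $\eta$ and $\gamma$ is therefore IH-small if and only if
\[
2\bigl(|T|-h(T)\bigr)<|T|
\]
for every nested $T$. This is the stated condition.

Now let $f$ be any IH-small resolution of $P$. If $f$ contracted a divisor with general fiber of dimension $i\geq 1$, the image would have codimension $i+1\le2i$. So $f$ is small, hence crepant.

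Two crepant resolutions of a Gorenstein variety have fibers with the same Hodge--Deligne polynomial over each point. This follows from the change of variables formula of motivic integration \cite[Lemma 3.3]{DL}, applied on a common resolution to the arcs centered over that point. In particular, the fibers of $f$ and $\gamma$ have the same dimensions, so $\gamma$ is IH-small. The argument for $Q$ is identical.

For the braid arrangement, a nested set is a family of at most $n-1$ subsets of $[n]$, each with at least two elements, which contains $[n]$ and whose members are comparable or disjoint. Suppose $n\le5$. If $h=1$ then $|T|=1$; if $h=2$ then $|T|\le3$; and if $h\ge3$ then $|T|\le4$. So the condition holds. For $n\ge6$ it fails for $[n]$ together with three disjoint pairs.
\end{proof}

\section{Log canonical models}\label{s:lc}

\subsection{Tropical preliminaries}
Regard $V^\circ$ as a subvariety of the torus $\mathbb T=\Gm^E$, and use the coordinates $w_e=-\ord\ell_e$ on cocharacters. We need the following known facts. They also hold for $\PP V^\circ\subset\mathbb T/\Gm$.

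\begin{enumerate}
\item[(T1)] Let $\mathcal F$ be the fan of domains of linearity of $w\mapsto\min_B\sum_{e\in B}w_e$, where $B$ runs over the bases of the matroid. It is the normal fan of the matroid polytope, and its cones are cut out by inequalities $w_e\ge w_f$. The tropicalization $\Trop V^\circ$ is a union of cones of $\mathcal F$ \cite{FS}.

\item[(T2)] Let $\Sigma$ be any fan with support $\Trop V^\circ$, and let $Z$ be the closure of $V^\circ$ in the toric variety $X_\Sigma$. Then $Z$ is proper, and the multiplication map $\mathbb T\times Z\to X_\Sigma$ is smooth and surjective. Refining $\Sigma$ changes $Z$ by base change \cite{Te,LQ}. In particular, $Z$ is normal and toroidal, and its logarithmic cotangent sheaf is locally free and generated by the forms $d\log\ell_e$.

\item[(T3)] The wonderful model $X$ is the closure of $\PP V^\circ$ in the toric variety of the nested set fan, whose support is $\Trop\PP V^\circ$ \cite{Te,FS}.
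\end{enumerate}

\begin{lemma}\label{l:pull}
Let $S$ be a finite set. Let $\Sigma$ be a fan of strictly convex cones in $\RR^S/\RR(1,\dots,1)$, each cut out by inequalities of the form $w_a\ge w_b$. Then $\Sigma$ has a projective unimodular refinement with the same rays.
\end{lemma}

\begin{proof}
A vector $w$ in a cone $\sigma\in\Sigma$ is a nonnegative combination of the indicator vectors of its upper level sets, and these also lie in $\sigma$. So the primitive ray generators are indicator vectors. Each facet of $\sigma$ is defined by a functional $w_a-w_b$ which is nonnegative on $\sigma$. This functional takes only the values $0$ and $1$ on the ray generators of $\sigma$.

Order the rays, and perform the star subdivision at each in turn. This gives a projective simplicial refinement with the same rays \cite[Proposition 11.1.7]{CLS}. Let $v$ be the first ray generator of $\sigma$. A maximal cone in the subdivision of $\sigma$ is spanned by $v$ and a maximal cone in the subdivision of a facet $\tau$ not containing $v$. The integral functional defining $\tau$ takes the value $1$ on $v$. So the lattice of $\sigma$ is the direct sum of $\mathbb Zv$ and the lattice of $\tau$. Unimodularity follows by induction on $\dim\sigma$.
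\end{proof}

The lemma applies to fans in $\RR^E$ cut out by inequalities among the $w_e$ and $0$, by taking $S=E\sqcup\{0\}$.

\subsection{Proof of Theorem \ref{t:lc}}
A log canonical model over an open subset of $Y$, if it exists, is the relative $\Proj$ of the log pluricanonical algebra of $(W,\partial W)$. It is therefore unique, and its existence is local on $Y$. By Lemma \ref{l:translate}, it is enough to construct it over $Y^\times$. The translates then glue, and $V$ acts on the result.

\subsubsection*{Existence}
Let $\Sigma$ consist of those cones of the common refinement of $\mathcal F$ and the fan of coordinate orthants which lie in $\Trop V^\circ$. Let $Z$ be as in (T2). It maps to $Y$, and $Z^\times$ is the closure of $V^\circ$ in $X_{\Sigma^+}$, where $\Sigma^+$ is the subfan in the orthant $w\ge0$. In particular, $(Z^\times,\partial Z^\times)$ is toroidal, hence log canonical.

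For a basis $B$, put $\ell_B=\prod_{e\in B}\ell_e$, and let $\mathcal I$ be the ideal generated by the monomials $\ell_B^{-1}$. The variety $X_{\Sigma^+}$ is open in the normalized blowup of $\Spec\CC[\ell_e^{-1}:e\in E]$ along $\mathcal I$. The subvariety $Z^\times$ is closed in this blowup, because it is proper over $Y^\times$. So $\mathcal I\cO_{Z^\times}$ is invertible and ample over $Y^\times$, and $Z^\times$ is the normalized blowup of $Y^\times$ along $\mathcal I$.

By (T2), the line bundle $\cO(K+\partial)$ on $Z^\times$ is generated by the forms
\begin{equation}\label{e:forms}
\bigwedge_{e\in B}d\log\ell_e=c_B\,\ell_B^{-1}\,\mathrm{vol},\qquad c_B\in\CC^\times,
\end{equation}
where $\mathrm{vol}$ is a constant volume form on $V$. It is thus isomorphic to $\mathcal I\cO_{Z^\times}$, and so it is relatively ample. Hence $Z^\times$ is the log canonical model over $Y^\times$, and $\Plc$ exists and is toroidal.

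\subsubsection*{The small resolution}
Apply Lemma \ref{l:pull} to $\Sigma$. By (T2), the refinement gives a projective small resolution $Z'\to Z^\times$ with simple normal crossing boundary. It has a relatively ample divisor supported on the boundary. Let $D$ be the image of this divisor in $Z^\times$. Since the resolution is small,
\[
Z'=\Proj_{Z^\times}\bigoplus_{m\ge0}\cO(mD).
\]
Let $\overline D$ be the closure of $D$ in $\Plc$. The connected group $V$ preserves each component of $\partial\Plc$, so it preserves $\overline D$. Over each translate of $Z^\times$, the algebra $\bigoplus_m\cO(m\overline D)$ is therefore a translate of the one above. It is finitely generated, and its relative $\Proj$ is the required resolution. This proves (1).

\subsubsection*{The visible contour}
If the matroid is connected, the log canonical model of $\PP V^\circ$ is its closure in the toric variety of the matroid polytope \cite[Theorem 2.2]{HKT}. The cones of $\mathcal F$ are then strictly convex modulo $(1,\dots,1)$. By (T1), this model is the closure associated to the subfan of $\mathcal F$ supported on $\Trop\PP V^\circ$. Lemma \ref{l:pull} and (T2) now give (3).

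\subsubsection*{Comparison with $P$}
Let $\pi:Q\to X$ be the projection. By \eqref{e:pullback}, wedging with $d\log y_E$ gives an isomorphism
\[
\pi^*\cO(K_X+\partial X)\cong\cO(K_Q+\partial Q).
\]
It does not depend on the local choices. By (T2) and (T3), the right side is generated by the forms \eqref{e:forms}. So $\mathcal I$ becomes invertible on the normal variety $P^\times\cong Q^\times$. This gives a morphism $P^\times\to Z^\times$, and by translation a morphism $P\to\Plc$.

The pair $(P,\partial P)$ is toroidal. So this morphism is an isomorphism exactly when $\pi^*(K_X+\partial X)$ is ample on $Q^\times$ relative to $Y^\times$. If $K_X+\partial X$ is ample, this holds because $Q^\times$ is closed in $X\times Y^\times$. The converse holds because $Q^\times$ contains $X\times\{(\infty,\dots,\infty)\}$, which is the locus where all $s_G$ vanish.

For an irreducible finite Coxeter arrangement, the nested set fan of the minimal building set equals the subfan of $\mathcal F$ supported on $\Trop\PP V^\circ$ \cite{ARW}. By (T3), $X$ is then the visible contour, so $K_X+\partial X$ is ample. This proves (2). \qed

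\section{Degenerations}\label{s:deg}

\subsection{Graphic arrangements}
Let $\Gamma$ be a connected simple graph on $[n]$, with $n\ge2$. Identify $V=\CC^n/\CC$ with $\{x\in\CC^n:x_1=0\}$, so that $r=n-1$. The building set is indexed by the subsets $S\subseteq[n]$, $|S|\ge2$, which induce connected subgraphs, and $V^S=\CC^S/\CC$.

Let $L_\Gamma$ be the closure of $\Gm^n/\Gm$ in $\prod_S\PP(\CC^S)$. This is the smooth toric variety of the graph associahedron \cite{CD,Po}. For the complete graph it is the Losev--Manin space.

\begin{proposition}\label{p:graph}
There is a flat projective family over $\Aff^1$ with fiber $P$ over $0$ and all other fibers isomorphic to $L_\Gamma$.
\end{proposition}

\begin{proof}
Choose $i(S)\in S$ for each $S$, and let $x^S$ be the image of $x$ in $V^S$. Let $\mathcal P\subset\Aff^1\times\prod_S\overline{V^S}$ be the closure of the image of the rational map
\[
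(\epsilon,x)\longmapsto\Bigl(\epsilon,\ \bigl([x^S:1+\epsilon x_{i(S)}]\bigr)_S\Bigr).
\]
It is integral and flat over $\Aff^1$.

Put $a_i=1+\epsilon x_i$. For $\epsilon\ne0$, the coordinates of the map to $\overline{V^S}$ span the same space as the $a_i$ with $i\in S$. So $\mathcal P_\epsilon\cong L_\Gamma$. The fiber $\mathcal P_0$ has pure dimension $r$ and contains $P$.

Let $H_S$ be the hyperplane class of the factor indexed by $S$. We claim that
\begin{equation}\label{e:deg}
H_{S_1}\cdots H_{S_r}\cdot[L_\Gamma]\ \le\ H_{S_1}\cdots H_{S_r}\cdot[P]
\end{equation}
for all $S_1,\dots,S_r$. General hyperplanes meet transversally and inside the torus, where they are given by linear equations in the $a_i$. So the left side is at most $1$.

For $I\subseteq[r]$, let $d_I=\dim\sum_{k\in I}(V^{S_k})^*$. Suppose that $d_I\ge|I|$ for all $I$. By Rado's theorem, general linear forms $\lambda_k\in(V^{S_k})^*$ are independent. So general equations $\lambda_k=c_k$ have a common solution in $V$, and the right side of \eqref{e:deg} is at least $1$.

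Suppose instead that $d_I<|I|$ for some $I$. The image of $L_\Gamma$ in $\prod_{k\in I}\PP(\CC^{S_k})$ has dimension $d_I$, so the left side is $0$. This proves \eqref{e:deg}.

Thus the effective cycle $[\mathcal P_0]-[P]$ has nonpositive degree, and it must vanish. So $\mathcal P_0$ is irreducible and generically reduced, and its reduction $P$ is normal. By Hironaka's lemma \cite[III, Lemma 9.12]{Ha}, $\mathcal P_0=P$ as schemes.
\end{proof}

\subsection{The arrangement $B_3$}
The nine lines of $B_3$ in $\PP V$ are the six sides of a complete quadrangle and the three sides of its diagonal triangle. The four vertices are triple points, the three diagonal points are quadruple points, and there are six double points. Take the minimal building set. By Example \ref{x:rank3}, the threefold $P$ has six nodes.

\begin{proposition}\label{p:B3}
In a flat projective family over a smooth curve with one fiber equal to this $P$, all nearby fibers are isomorphic to $P$.
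\end{proposition}

\begin{proof}
Let $H_G$ be the pullback of $\cO(1)$ from $\overline{V^G}$. The map $W\to\overline{V^G}$ has smooth rational general fiber, so the derived pushforward of $\cO_W$ is the structure sheaf \cite[Theorem 7.1]{Ko}. Since $P$ has rational singularities, $\cO_P$ and the $H_G$ have no higher cohomology.

After an \'etale base change, the line bundles $H_G$ and their sections therefore extend to the family. They embed each nearby fiber $P'$, which is again normal and irreducible, in $\prod_G\overline{V^G}$. Intersection numbers are the same on $P'$ as on $P$.

Since $H_E^3=1$, the map $P'\to\PP^3$ is birational. Since $H_GH_E^2=1$, the rational map $\PP^3\dashrightarrow\overline{V^G}$ is a linear projection, from a center $K_G$ which specializes to $\PP(V_G\oplus0)$. So $P'$ is the closure of the graph of the projections from nine lines $K_e$ and seven points $K_G$.

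If $\rk G=2$ and $e\in G$, then $H_eH_G^2=0$. A general line through the point $K_G$ is therefore contracted by the projection from $K_e$, which forces $K_G\in K_e$.

Six of the lines thus join the four deformed vertices in pairs, and opposite sides meet in the three deformed diagonal points. Because two opposite sides meet, the four vertices are coplanar. They are in general position in their plane, by specialization. The other three lines join the diagonal points. So the centers form a complete quadrangle with its diagonal triangle, inside a plane. This configuration is unique up to projective equivalence, and hence $P'\cong P$.
\end{proof}

Propositions \ref{p:graph} and \ref{p:B3} together prove Theorem \ref{t:deg}.

\end{document}
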